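\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tR}{\widetilde R}

\begin{document}
\title{Bi-flat $F$-manifolds from the Darboux-Egorov system:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arsie and Lorenzoni proved that a solution of the augmented Darboux-Egorov system,
symmetric or not, together with homogeneous Lam\'e coefficients, defines a semisimple
bi-flat $F$-manifold. We give a short and self-contained proof of this theorem.

We observe that the natural connection, the dual connection and their deformations by the
respective products all act on one frame by the same two rules. Any connection obeying
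these rules is flat, by a two-line computation. This gives at once the flatness of both
connections and their compatibility with both products.

We also shorten the passage from the sigma form of Painlev\'e VI back to the
Darboux-Egorov system in dimension three.
\end{abstract}

\section{Introduction}

Rotation coefficients entered geometry through the study of curvilinear coordinates
\cite{Darboux}. They acquired a new role with Dubrovin's discovery that semisimple
Frobenius manifolds are governed by the symmetric homogeneous solutions of the
Darboux-Egorov system \cite{du93}. It later became clear that much of Dubrovin's theory,
including duality and the construction of integrable hierarchies, survives without the
metric \cite{HM,manin,LPR}. Bi-flat $F$-manifolds were introduced in this context by Arsie
and Lorenzoni \cite{AL}. We begin with the definitions.

An \emph{$F$-manifold} \cite{HM} carries a commutative associative product
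$c(X,Y)=X\circ Y$ on its tangent spaces, with a unit $e$, subject to the Hertling-Manin
condition
\[
\mathcal L_{X\circ Y}\,c=X\circ\mathcal L_Y c+Y\circ\mathcal L_X c .
\]
In coordinates, each term of this condition contains a derivative of the structure
constants. It therefore holds if there are local coordinates in which
$c^i_{jk}=\delta^i_j\delta^i_k$, and in this case the $F$-manifold is called
\emph{semisimple}. An invertible vector field $E$ is an \emph{eventual identity}
\cite{manin} if $X*Y=X\circ Y\circ E^{-1}$ is again the product of an $F$-manifold.

\begin{defi}[\cite{manin}]
A \emph{flat structure} on the $F$-manifold $(M,\circ,e)$ is a flat torsionless connection
$\nabla$ with $\nabla e=0$ which is compatible with the product:
\begin{equation}\label{compat}
(\nabla_Xc)(Y,W)=(\nabla_Yc)(X,W)\qquad\text{for all }X,Y,W.
\end{equation}
\end{defi}

\begin{defi}[\cite{AL}]\label{biflat}
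A \emph{bi-flat $F$-manifold} consists of an $F$-manifold $(M,\circ,e)$, an eventual
identity $E$, a flat structure $\nabla^{(1)}$ on $(M,\circ,e)$ and a flat structure
$\nabla^{(2)}$ on $(M,*,E)$, such that for every vector field $X$
\begin{equation}\label{ahe}
d_{\nabla^{(1)}}(X\circ)=d_{\nabla^{(2)}}(X\circ).
\end{equation}
Here $(d_\nabla A)(Y,W)=\nabla_Y(AW)-\nabla_W(AY)-A[Y,W]$.
\end{defi}

Let $u^1,\dots,u^n$ be coordinates, and put $\p_i=\p/\p u^i$, $e=\sum_i\p_i$ and
$E=\sum_iu^i\p_i$. The \emph{augmented Darboux-Egorov system} for the rotation coefficients
$\beta_{ij}$, $i\ne j$, is
\begin{gather}
\p_k\beta_{ij}=\beta_{ik}\beta_{kj}\qquad(i,j,k\text{ distinct}),\label{ED1}\\
e(\beta_{ij})=0,\qquad E(\beta_{ij})=-\beta_{ij}.\label{ED2}
\end{gather}
No symmetry of $\beta_{ij}$ is required. \emph{Homogeneous Lam\'e coefficients} are
solutions $H_1,\dots,H_n$ of
\begin{gather}
\p_jH_i=\beta_{ij}H_j\qquad(i\ne j),\label{L1}\\
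e(H_i)=0,\qquad E(H_i)=-d\,H_i,\label{L2}
\end{gather}
where $d$ is a constant. The main theorem of \cite{AL} (Theorem 4.1 there, Theorem
\ref{mainth} below) states that these data define a bi-flat $F$-manifold, by explicit
formulas. Our aim is to simplify its proof.

In \cite{AL} the Riemann tensor is computed component by component, once for each
connection, and compatibility with the products is checked separately. Lorenzoni's
generalization \cite{L} also rests on direct computation. Two shorter routes can be
assembled from later work.

The first is the closest to ours. Arsie and Lorenzoni \cite[Lemma 4.1, Theorem 4.2]{ALmulti}
showed that, if a compatible connection with parallel unit satisfies the identity
\begin{equation}\label{cyclic}
X\circ R(Y,W)+Y\circ R(W,X)+W\circ R(X,Y)=0,
\end{equation}
then it is flat exactly when $R(e,\cdot)=0$, that is, when $\nabla$ commutes with
$\mathcal L_e$; see also \cite[Section 1.1]{ABLR2}. To apply this criterion one has to
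establish \eqref{compat}, derive \eqref{cyclic} from \eqref{ED1} by an analysis of the
components of the curvature, and verify the commutation.

The second route writes the natural connection in the frame $\p_k/H_k$, where its flatness
becomes the matrix zero-curvature form of the Darboux-Egorov system; see \cite{du93} and,
for the non-symmetric case, \cite[Section 1.2]{ABLR1}. One then checks that
$\nabla^{(1)}\nabla^{(1)}E=0$ and obtains the second flat structure from a duality theorem,
\cite[Theorem 4.4]{ALcomplex} or \cite[Section 4]{KMS}.

We borrow from these works the frame $f_k=\p_k/H_k$ and the idea of contracting the
curvature with the unit, along which covariant and Lie derivatives agree. We also use
Dubrovin's deformation of a connection by the product \cite{du93,manin}. Our contribution
consists of two observations, where $Z$ is the unit of either product.
\begin{itemize}
\item The curvature acting on $f_k$ should be tested on a basis which \emph{depends on
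$k$}, namely $Z$ and the $\p_j$ with $j\ne k$. Then the derivative of $f_k$ along $\p_k$,
which is the source of the long sums in \cite{AL}, never occurs.
\item In this basis, deforming the connection by the product only shifts one constant,
and that constant cancels from the curvature. So compatibility needs no computation of its
own.
\end{itemize}
As a result neither \eqref{cyclic} nor a duality theorem is needed, and no result of the
papers cited is used in the proof.

The paper is organized as follows. In Section 2 we define the two connections and find the
rules by which they act on the $f_k$. In Section 3 we show that these rules imply flatness.
In Section 4 we deduce the main theorem. Section 5, which is independent of the previous
ones, deals with Painlev\'e VI. Section 6 contains some final comments.

\section{The natural and the dual connections}

We work with smooth functions on an open set $M\subset\mathbb R^n$, or with holomorphic
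functions on an open set $M\subset\mathbb C^n$. We fix a solution $(\beta_{ij},H_i)$ of
\eqref{ED1}--\eqref{L2}. The formulas of \cite{AL} have the $u^i$ and the $H_i$ in their
denominators, so these functions are assumed not to vanish on $M$. Repeated indices are not
summed, and $\nabla_j$ stands for $\nabla_{\p_j}$.

Let $Z=\sum_iZ^i\p_i$ be either $e$ or $E$. Put $\kappa=0$ in the first case and $\kappa=1$
in the second. Then $\p_jZ^i=\kappa\delta^i_j$, and by \eqref{ED2} and \eqref{L2}
\begin{equation}\label{hom}
[Z,\p_j]=-\kappa\,\p_j,\qquad Z(\beta_{ij})=-\kappa\,\beta_{ij},\qquad
Z(H_i)=-\kappa d\,H_i .
\end{equation}
We associate with $Z$ the commutative associative product
\begin{equation}\label{product}
\p_j\circ_Z\p_k=\frac{\delta_{jk}}{Z^k}\,\p_k ,
\end{equation}
whose unit is $Z$, and the torsionless connection $\nabla$ with Christoffel symbols
\begin{equation}\label{conn}
\begin{aligned}
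\Gamma^i_{jk}&=0, &\qquad
\Gamma^i_{ij}&=\frac{H_j}{H_i}\,\beta_{ij},\\
\Gamma^i_{jj}&=-\frac{Z^i}{Z^j}\,\Gamma^i_{ij}, &
\Gamma^i_{ii}&=-\sum_{l\ne i}\frac{Z^l}{Z^i}\,\Gamma^i_{il}-\frac{\kappa}{Z^i},
\end{aligned}
\end{equation}
where $i,j,k$ are distinct.

\begin{defi}
For $Z=e$, formulas \eqref{product} and \eqref{conn} define the product $\circ$ and the
\emph{natural connection} $\nabla^{(1)}$. For $Z=E$ they define the product $*$ and the
\emph{dual connection} $\nabla^{(2)}$.
\end{defi}

These are exactly the products and the connections of \cite[Sections 2 and 3]{AL}.

\begin{lemma}\label{rules}
We have $\nabla Z=0$, and the vector fields $f_k=\p_k/H_k$ satisfy
\[
\nabla_jf_k=\beta_{jk}f_j\quad(j\ne k),\qquad\qquad\nabla_Zf_k=\kappa(d-1)f_k .
\]
\end{lemma}

\begin{proof}
For $j\ne i$, the second line of \eqref{conn} says that
\[
(\nabla_jZ)^i=\Gamma^i_{ij}Z^i+\Gamma^i_{jj}Z^j=0,\qquad
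(\nabla_iZ)^i=\kappa+\sum_l\Gamma^i_{il}Z^l=0 .
\]
As there is no torsion, $\nabla_Zf_k=[Z,f_k]$, which equals $\kappa(d-1)f_k$ by \eqref{hom}.
For $j\ne k$, the first line of \eqref{conn} and \eqref{L1} give
\begin{equation}\label{mixed}
\nabla_j\p_k=\Gamma^j_{jk}\,\p_j+\Gamma^k_{kj}\,\p_k=H_k\beta_{jk}f_j+(\p_jH_k)f_k .
\end{equation}
Since $\p_k=H_kf_k$, this means $\nabla_jf_k=\beta_{jk}f_j$.
\end{proof}

\section{The flatness lemma}

\begin{lemma}\label{flat}
Let $\tn$ be a connection on $TM$ such that, for some constant $\mu$,
\begin{equation}\label{tworules}
\tn_jf_k=\beta_{jk}f_j\quad(j\ne k),\qquad\qquad\tn_Zf_k=\mu f_k .
\end{equation}
Then $\tn$ is flat.
\end{lemma}

\begin{proof}
Let $\tR(X,Y)=[\tn_X,\tn_Y]-\tn_{[X,Y]}$ and fix $k$. Since $Z^k\ne0$, the vector fields $Z$
and $\p_j$, $j\ne k$, form a frame. It is enough to evaluate the $2$-form
$\tR(\cdot,\cdot)f_k$ on this frame. For distinct $i,j,k$ in the first line below and for
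$j\ne k$ in the second, \eqref{tworules} and $[Z,\p_j]=-\kappa\p_j$ give
\begin{align}
\tR(\p_i,\p_j)f_k&=(\p_i\beta_{jk}-\beta_{ji}\beta_{ik})\,f_j
-(\p_j\beta_{ik}-\beta_{ij}\beta_{jk})\,f_i,\label{R1}\\
\tR(Z,\p_j)f_k&=\bigl(Z(\beta_{jk})+\mu\beta_{jk}-\mu\beta_{jk}+\kappa\beta_{jk}\bigr)f_j .
\label{R2}
\end{align}
The first expression vanishes by \eqref{ED1} and the second by \eqref{hom}. The $f_k$ form a
frame, so $\tR=0$.
\end{proof}

Identity \eqref{R1} is the classical computation showing that \eqref{ED1} is the
compatibility condition of the linear system $\p_j\psi_k=\beta_{jk}\psi_j$ \cite{Darboux}.

\section{Bi-flat $F$-manifolds}

The two lemmas combine to give the theorem of Arsie and Lorenzoni.

\begin{theorem}\label{mainth}
Let $\beta_{ij}$ solve \eqref{ED1}, \eqref{ED2}, and let $H_i$ solve \eqref{L1}, \eqref{L2}.
Then the natural connection $\nabla^{(1)}$, the dual connection $\nabla^{(2)}$, the products
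$\circ$ and $*$, with structure constants $\delta^i_j\delta^i_k$ and
$\delta^i_j\delta^i_k/u^i$, and the vector fields $e$ and $E$ make $M$ a semisimple bi-flat
$F$-manifold.
\end{theorem}

\begin{proof}
The product $\circ$ has structure constants $\delta^i_j\delta^i_k$ in the coordinates $u^i$.
The product $*$, which is $X\circ Y\circ E^{-1}$, has the same structure constants in the
local coordinates $\ln u^i$ (or $\ln|u^i|$ in the real case). So both define semisimple
$F$-manifolds, and $E$ is an eventual identity.

Let $Z$ be $e$ or $E$, and write $c$ for the tensor of $\circ_Z$. By Lemma \ref{rules},
$\nabla Z=0$. For a constant $s$ put
\[
\tn_XY=\nabla_XY+s\,X\circ_ZY .
\]
We have $\p_j\circ_Zf_k=0$ for $j\ne k$, and $Z\circ_Zf_k=f_k$. Hence, by Lemma \ref{rules},
$\tn$ satisfies \eqref{tworules} with $\mu=\kappa(d-1)+s$. By Lemma \ref{flat} it is flat
for every $s$. Since $\nabla$ is torsionless and the product is commutative and associative,
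\[
0=\tR(X,Y)W=R(X,Y)W+s\bigl[(\nabla_Xc)(Y,W)-(\nabla_Yc)(X,W)\bigr],
\]
where $R$ is the curvature of $\nabla$. Thus $\nabla$ is flat and compatible with $\circ_Z$.

Finally, let $A$ be $X\circ$ or $X*$, so that $A\p_k=a_k\p_k$ for some functions $a_k$. For
$j\ne k$,
\[
(d_\nabla A)(\p_j,\p_k)=\nabla_j(a_k\p_k)-\nabla_k(a_j\p_j).
\]
By \eqref{mixed} this is the same for $Z=e$ and $Z=E$. This proves \eqref{ahe}, and also its
version with $*$ in place of $\circ$.
\end{proof}

The proof also covers two later results.

\begin{remark}
Lorenzoni \cite{L} allows different degrees, $E(H_i)=d_iH_i$ and
$E(\beta_{ij})=(d_i-d_j-1)\beta_{ij}$. Nothing changes for $Z=e$. For $Z=E$ the second rule
becomes $\tn_Ef_k=\mu_kf_k$ with $\mu_k=s-d_k-1$. The coefficient in \eqref{R2} is then
$E(\beta_{jk})+(\mu_j-\mu_k+1)\beta_{jk}$, which again vanishes. So Theorem \ref{mainth}
holds in this generality.
\end{remark}

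\begin{remark}
Let $\lambda$ be a constant. Where $u^i\ne\lambda$ for all $i$, the Gauss-Manin connection of
\cite{ALGM} is defined by
\[
\nabla^{GM}_{(E-\lambda e)\circ X}=\nabla^{(2)}_{E\circ X}-\lambda\nabla^{(1)}_X .
\]
Taking $X=\p_j$ and $X=e$, we see that it satisfies \eqref{tworules} with $Z=E-\lambda e$ and
$\mu=d-1$. This $Z$ has nonzero components and satisfies \eqref{hom} with $\kappa=1$, which
is all that Lemma \ref{flat} requires of it. So $\nabla^{GM}$ is flat. In \cite{ALGM} this is
proved by a longer argument, which does not assume semisimplicity.
\end{remark}

\section{The case $n=3$}

In this section all functions are holomorphic, $n=3$ and the $u^i$ are distinct. Put
$z=(u^3-u^1)/(u^2-u^1)$. Equations \eqref{ED2} mean that locally, for $i<j$,
\[
\beta_{ij}=\frac{F_{ij}(z)}{u^j-u^i},\qquad\beta_{ji}=\frac{F_{ji}(z)}{u^j-u^i}.
\]
By the chain rule, \eqref{ED1} then becomes
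\begin{equation}\label{ODE}
\begin{aligned}
F_{12}'&=\frac{F_{13}F_{32}}{z(z-1)},&\quad F_{13}'&=-\frac{F_{12}F_{23}}{z-1},&\quad
F_{23}'&=\frac{F_{21}F_{13}}{z},\\
F_{21}'&=\frac{F_{23}F_{31}}{z(z-1)},& F_{31}'&=-\frac{F_{32}F_{21}}{z-1},&
F_{32}'&=\frac{F_{31}F_{12}}{z}.
\end{aligned}
\end{equation}
In \cite[Theorem 6.2]{AL} this system is related to the equation
\begin{equation}\label{sigma}
\bigl(z(z-1)\sigma''\bigr)^2+\sigma'\bigl(2\sigma-(2z-1)\sigma'\bigr)^2
=\sigma'(\sigma'+\rho)^2+D^2 ,
\end{equation}
where the constant $\rho$ is written $R^2$. Multiplied by $\sigma'$, this is the sigma form
of Painlev\'e VI \cite[(C.61)]{JM}, with $v_4=0$ and with $v_1^2,v_2^2,v_3^2$ the roots of
$x(x-\rho)^2-D^2$.

For the passage from \eqref{ODE} to \eqref{sigma} we follow \cite{AL}, which draws on
\cite{AVdL}. The converse is proved in \cite{AL} by constructing the $F_{ij}$ through
quadratures and substituting them back. If one does not need those formulas, it is enough
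to match initial conditions. Set
\begin{gather*}
p=F_{12}F_{21},\qquad q=F_{13}F_{31},\qquad r=F_{23}F_{32},\\
P=F_{12}F_{23}F_{31},\qquad Q=F_{21}F_{32}F_{13}.
\end{gather*}

\begin{theorem}\label{PVI}
Along any solution of \eqref{ODE} the quantities $\rho=-(p+q+r)$ and $D=P-Q$ are constant,
and $\sigma=\frac12\bigl(q-r+(2z-1)p\bigr)$ solves \eqref{sigma}. Conversely, every solution
of \eqref{sigma} with $\sigma''(z_0)\ne0$, where $z_0\ne0,1$, is obtained in this way near
$z_0$.
\end{theorem}

\begin{proof}
From \eqref{ODE} we get
\begin{equation}\label{five}
\begin{gathered}
p'=\frac{P+Q}{z(z-1)},\qquad q'=-zp',\qquad r'=(z-1)p',\\
P'=Q'=\frac{qr+(z-1)pq-z\,pr}{z(z-1)}.
\end{gathered}
\end{equation}
So $\rho$ and $D$ are constant, and
\begin{equation}\label{dict}
\begin{gathered}
p=\sigma',\qquad q+r=-\sigma'-\rho,\qquad q-r=2\sigma-(2z-1)\sigma',\\
P+Q=z(z-1)\sigma'',\qquad P-Q=D.
\end{gathered}
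\end{equation}
Under \eqref{dict}, equation \eqref{sigma} is precisely the identity $4PQ=4pqr$.

Conversely, given $\sigma$, define five numbers $p,q,r,P,Q$ by \eqref{dict} at $z_0$. Then
$PQ=pqr$ and $P+Q\ne0$. If $P\ne0$, these numbers are the five products formed from
\begin{equation}\label{init}
(F_{12},F_{23},F_{31})=(1,1,P),\qquad(F_{21},F_{32},F_{13})=(p,r,q/P).
\end{equation}
If $P=0$, exchange $P$ with $Q$ and $F_{ij}$ with $F_{ji}$ in \eqref{init}. Solve \eqref{ODE}
with these initial values. By the first part we obtain a solution $\tilde\sigma$ of the same
equation \eqref{sigma}, with the same $2$-jet at $z_0$ as $\sigma$. Since
$\sigma''(z_0)\ne0$, near this jet \eqref{sigma} can be written as
$\sigma''=\Phi(z,\sigma,\sigma')$ with $\Phi$ holomorphic. Hence $\tilde\sigma=\sigma$, by
uniqueness for the Cauchy problem.
\end{proof}

\begin{remark}
The only solutions of \eqref{sigma} left out are the affine ones, for which \eqref{dict}
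gives constants $p,q,r$ and $P=-Q$. Such a solution comes from \eqref{ODE} if and only if
$pq=qr=rp$. Indeed, this is the condition for the five constants to solve the closed system
\eqref{five}, so it is necessary. If it holds, it suffices to realize the constants as
products at one point. For $P\ne0$ use \eqref{init}. For $P=0$ two of $p,q,r$ vanish, and we
may take all the $F_{ij}$ to be zero except one pair $F_{ij},F_{ji}$. The condition is not
automatic: it fails for the solution $\sigma=z+\frac12$ with $\rho=-1$, $D=2$. The
equivalence stated in \cite{AL} should be read with this proviso.
\end{remark}

\section{Conclusions}

The equations of the augmented Darboux-Egorov system are, one by one, the coefficients in
\eqref{R1} and \eqref{R2}. The first of these identities is common to the two connections,
and the second depends only on which unit is chosen to be parallel. The freedom in the
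constant $\mu$ accounts for the compatibility with the products.

Like the theorem itself, the argument is confined to the semisimple case, since it uses a
frame of eigenvectors of the product. The criterion based on \eqref{cyclic} and the duality
theorem of \cite{KMS} do not have this limitation. It would be interesting to know whether
the rules \eqref{tworules} have an equally simple counterpart for products with Jordan
blocks.

\end{document}
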